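# Tawn–Molchanov processes from a single linear functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strokorb and Schlather proved that the extremal coefficient functions (ECFs) of simple max-stable processes on an arbitrary set are exactly the normalized negative definite set functions, and that each is realized by an explicit process, its Tawn–Molchanov process. We give a short proof whose only outside ingredient is Kolmogorov's extension theorem. The set function is extended to a linear functional, and the weights of the process are the values of this functional at certain indicators. They are non-negative because an indicator is its own square. Consistency, max-stability and the extremal coefficients are then read off from one formula. The same formula yields the maximality of the dependency set.

## 1. Introduction

The existence of a *Gaussian process* with a prescribed positive definite covariance is easy to prove. Positive definiteness supplies the finite dimensional distributions (f.d.d.). These are consistent because all their characteristic functions are restrictions of one expression. Conversely, covariances are positive definite because squares have non-negative expectation.

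For *max-stable processes*, Strokorb and Schlather ([11], Theorem 8) established a parallel theorem. Covariances are replaced by *extremal coefficient functions (ECFs)*, positive by negative definiteness, and Gaussian processes by *Tawn–Molchanov (TM) processes*. We show that their theorem (Theorem 2 below) has a proof as direct as the Gaussian one.

For finite index sets, the characterization of ECFs by linear inequalities is due to Schlather and Tawn [9], who use Möbius inversion; see also Molchanov [6] and Janßen, Neblung and Stoev [3]. The proof in [11] for arbitrary index sets combines Kolmogorov's theorem with four further steps:

- the equivalence of negative definiteness and complete alternation, quoted from harmonic analysis on semigroups ([1], 4.4.16);
- the complete alternation of capacity functionals, quoted from the theory of random sets;
- a consistency criterion, verified through a recursion between the weights in consecutive dimensions;
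- the evaluation of an alternating double sum, which identifies the ECF.

Molchanov and Strokorb [7] later treated sup-measures on locally compact second countable spaces by means of Choquet integrals. Their argument rests on the characterization of all stable tail dependence functions by max-complete alternation [6, 8].

The proof below needs neither that characterization nor any of the four steps. We regard $-\theta(K)$ as the value of a linear functional $\Lambda$ at the indicator of $\{Q\subset T: Q\cap K=\varnothing\}$. Negative definiteness of $\theta$ then says that $\Lambda(f^2)\ge0$ whenever $f(\varnothing)=0$. The TM process is described in all dimensions at once by its stable tail dependence function
$$
\ell^*(x)=\Lambda\Big(Q\mapsto\max_{t\in Q}x_t\Big).
$$

The algebra behind this is classical. Maserick and Szafraniec [5] use linear functionals on algebras to compare quadratic form and finite difference notions of positivity on semigroups. The indicators that we square are the idempotents of Solomon's Möbius algebra [10], and a matrix counterpart is the factorization of Lindström [4] and Wilf [12]. The max-linear vectors come from [9], and the use of threshold indicators and of Kolmogorov's theorem follows [11]. The contribution here is to construct the process directly from $\Lambda$, which removes the separate verifications.

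Section 2 fixes notation, and Section 3 contains the theorem with its entire proof. The last two sections are supplements. Section 4 recovers the formulation by complete alternation, and Section 5 proves the maximality property of TM processes.

## 2. Foundations and definitions

### 2.1. Max-stable processes and their ECFs

Let $T$ be any set and $\mathcal F(T)$ the family of its finite subsets. The letter $x$ always denotes a finitely supported element of $[0,\infty)^T$, and $\mathbf 1_A$ is the indicator of $A$. A maximum over the empty set is $0$.

For a process $X=\{X_t\}_{t\in T}$ with values in $[0,\infty)$, put
$$
\ell(x)=-\log\mathbb P(x_tX_t\le1\text{ for all }t).
$$
The values of $\ell$ at those $x$ that vanish outside $M\in\mathcal F(T)$ determine the distribution function of $\{X_t\}_{t\in M}$.

The process is *simple max-stable* if its marginals are standard Fréchet, $\mathbb P(X_t\le u)=e^{-1/u}$ for $u>0$, and if for every $n$ the pointwise maximum of $n$ independent copies has the law of $nX$. In terms of $\ell$, these two requirements read
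$$
\ell(c\mathbf 1_{\{t\}})=c\quad(c>0,\ t\in T),\qquad \ell(nx)=n\ell(x)\quad(n\in\mathbb N). \tag{1}
$$
In this case $\ell$ is called the *stable tail dependence function*. It is finite, since $\ell(x)=n\ell(x/n)$ and $\ell(x/n)\to0$. The relation $\ell(cx)=c\ell(x)$ holds for rational $c>0$ by (1), and for all $c>0$ by monotonicity. The *ECF* of $X$ is $\theta(A)=\ell(\mathbf 1_A)$, so that
$$
\mathbb P(X_t\le u,\ t\in A)=e^{-\theta(A)/u},\qquad A\in\mathcal F(T),\ u>0. \tag{2}
$$

### 2.2. The max-linear model

Let $M$ be a non-empty finite set. For $\varnothing\ne L\subset M$, take weights $\tau_L\ge0$ and independent standard Fréchet variables $Z_L$. As in [9], define
$$
Y_t=\max_{L\ni t}\tau_LZ_L,\qquad t\in M.
$$
We have $x_tY_t\le1$ for all $t\in M$ exactly when $\tau_L(\max_{t\in L}x_t)Z_L\le1$ for all $L$. Independence therefore gives
$$
-\log\mathbb P(x_tY_t\le1,\ t\in M)=\sum_{\varnothing\ne L\subset M}\tau_L\max_{t\in L}x_t. \tag{3}
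$$
In the language of [11], the spectral measure of $Y$ is $\sum_L\tau_L\|\mathbf 1_L\|\,\delta_{\mathbf 1_L/\|\mathbf 1_L\|}$.

## 3. Negative definiteness and the TM process

**Definition 1 (negative definiteness).** We call $\theta:\mathcal F(T)\to\mathbb R$ *negative definite* if
$$
\sum_{j,k}a_ja_k\,\theta(K_j\cup K_k)\le0
$$
for every finite family of sets $K_j\in\mathcal F(T)$ and real numbers $a_j$ with $\sum_ja_j=0$.

**Theorem 2** (Strokorb and Schlather [11], Theorem 8)**.** *Let $\theta:\mathcal F(T)\to\mathbb R$.*

*(a) There is a simple max-stable process on $T$ with ECF $\theta$ if and only if $\theta$ is negative definite, $\theta(\varnothing)=0$, and $\theta(\{t\})=1$ for all $t\in T$.*

*(b) Under these conditions the weights*
$$
\tau^M_L=\sum_{I\subset L}(-1)^{|I|+1}\theta\big((M\setminus L)\cup I\big),\qquad\varnothing\ne L\subset M\in\mathcal F(T), \tag{4}
$$
*are non-negative. The max-linear models (3) with these weights are the f.d.d. of a simple max-stable process $X^*$ on $T$, and its ECF is $\theta$.*

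The process $X^*$ is the *TM process* of $\theta$.

**Proof.** *Necessity.* Let $\theta$ be the ECF of $X$. The normalizations follow from (2). The indicators $J_K$ of the events $\{X_t\le u,\ t\in K\}$ satisfy $J_KJ_{K'}=J_{K\cup K'}$. If $\sum_ja_j=0$, then (2) gives
$$
0\le u\,\mathbb E\Big(\sum_ja_jJ_{K_j}\Big)^2=\sum_{j,k}a_ja_k\,u\big(e^{-\theta(K_j\cup K_k)/u}-1\big).
$$
As $u\to\infty$, the right-hand side tends to $-\sum_{j,k}a_ja_k\theta(K_j\cup K_k)$. Hence $\theta$ is negative definite.

For sufficiency and part (b), let $\theta$ satisfy the three conditions.

*The functional.* For $K\in\mathcal F(T)$ and $L\subset M\in\mathcal F(T)$, define functions of a variable set $Q\subset T$ by
$$
e_K(Q)=\mathbb 1\{Q\cap K=\varnothing\},\qquad d^M_L(Q)=\mathbb 1\{Q\cap M=L\}.
$$
Then $e_Ke_{K'}=e_{K\cup K'}$, and multiplying out gives
$$
d^M_L=e_{M\setminus L}\prod_{t\in L}(1-e_{\{t\}})=\sum_{I\subset L}(-1)^{|I|}e_{(M\setminus L)\cup I}. \tag{5}
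$$
So the $2^{|M|}$ functions $e_K$, $K\subset M$, span the $2^{|M|}$-dimensional space of real functions of $Q\cap M$, and are therefore linearly independent. Since $M$ is arbitrary,
$$
\Lambda(e_K)=-\theta(K),\qquad K\in\mathcal F(T),
$$
defines a linear functional on the span $V$ of all the $e_K$. By (4) and (5), $\Lambda(d^M_L)=\tau^M_L$ for $L\neq\varnothing$.

*Positivity.* If $f=\sum_ja_je_{K_j}$ vanishes at $Q=\varnothing$, then $\sum_ja_j=0$, and so
$$
\Lambda(f^2)=-\sum_{j,k}a_ja_k\,\theta(K_j\cup K_k)\ge0. \tag{6}
$$
For $L\ne\varnothing$, the function $d^M_L$ vanishes at $\varnothing$ and equals its square. Thus $\tau^M_L\ge0$.

*The process.* Let $Y^M$ be the max-linear vector with weights $\tau^M_L$, and put $m_x(Q)=\max_{t\in Q}x_t$. If $x$ vanishes outside $M$, then $m_x=\sum_{\varnothing\ne L\subset M}m_x(L)\,d^M_L$. Hence (3) becomes
$$
-\log\mathbb P(x_tY^M_t\le1,\ t\in M)=\sum_{\varnothing\ne L\subset M}m_x(L)\,\Lambda(d^M_L)=\Lambda(m_x).
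$$
The right-hand side does not involve $M$, so the laws of the vectors $Y^M$ are consistent. By Kolmogorov's extension theorem they are the f.d.d. of a process $X^*$ on $T$, whose function $\ell$ is
$$
\ell^*(x)=\Lambda(m_x). \tag{7}
$$
From $m_{cx}=c\,m_x$ for $c>0$ and $m_{\mathbf 1_A}=e_\varnothing-e_A$ we obtain
$$
\ell^*(cx)=c\,\ell^*(x),\qquad \ell^*(\mathbf 1_A)=\theta(A)-\theta(\varnothing)=\theta(A).
$$
As $\theta(\{t\})=1$, both conditions in (1) hold. So $X^*$ is simple max-stable with ECF $\theta$. $\square$

**Remark 3.** The variants in [11], Remarks 10 and 11, are covered as well. The condition $\theta(\{t\})=1$ entered the construction only in its last line, and other positive values give Fréchet marginals with scales $\theta(\{t\})$. If $\theta$ is invariant under a group acting on $T$, then (4) gives $\tau^{gM}_{gL}=\tau^M_L$, so $X^*$ is stationary under that group.

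**Remark 4.** An identity equivalent to (5) occurs in the proof of [11], Theorem 18. There it is integrated against a Radon measure supplied by [1], Proposition 4.4.17, after the process has been constructed. The functional $\Lambda$ takes the place of that integral. Since it is defined by linear algebra alone, it is available before the process is.

## 4. A direct consequence: complete alternation

Theorem 2 is often stated with complete alternation in place of negative definiteness. A function $\theta$ on $\mathcal F(T)$ is *completely alternating* if
$$
\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\theta\Big(K\cup\bigcup_{i\in I}K_i\Big)\le0 \tag{8}
$$
for all $n\ge1$ and $K,K_1,\dots,K_n\in\mathcal F(T)$. The following equivalences are known (cf. [1], 4.4.16, and [2], Lemma 2). They follow from the argument above, so this version of the theorem needs no outside input either.

**Corollary 5.** *For any $\theta:\mathcal F(T)\to\mathbb R$, the following are equivalent:*

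*(i) $\theta$ is negative definite;*

*(ii) $\theta$ is completely alternating;*

*(iii) all the weights (4) are non-negative.*

**Proof.** Neither the definition of $\Lambda$ nor the equality in (6) uses any property of $\theta$.

(i) $\Rightarrow$ (ii). The sum in (8) is $-\Lambda(f)$ for $f=e_K\prod_{i=1}^n(1-e_{K_i})$. Since $f=f^2$ and $f(\varnothing)=0$, inequality (6) applies.

(ii) $\Rightarrow$ (iii). Take $K=M\setminus L$ and let the $K_i$ be the singletons in $L$.

(iii) $\Rightarrow$ (i). Let $f=\sum_ja_je_{K_j}$ with $\sum_ja_j=0$, and let $M\in\mathcal F(T)$ contain every $K_j$. Then $f^2=\sum_{\varnothing\ne L\subset M}f(L)^2d^M_L$, whence $\Lambda(f^2)=\sum_{\varnothing\ne L\subset M}f(L)^2\tau^M_L\ge0$. $\square$

## 5. Dependency sets and the maximality of TM processes

The *dependency set* of a simple max-stable process with stable tail dependence function $\ell$ is
$$
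\mathcal K=\big\{y\in[0,\infty)^T:\ \langle x,y\rangle\le\ell(x)\text{ for all }x\big\},
$$
where $\langle x,y\rangle=\sum_tx_ty_t$. This is the half-space description of the set introduced in [6] for finite $T$ and in [11] in general (cf. (19) and Definition 28 there).

**Theorem 6** ([11], Theorem 32 and Corollary 33)**.** *Let $X$ be a simple max-stable process with ECF $\theta$ and dependency set $\mathcal K$. Let $\mathcal K^*$ be the dependency set of the TM process $X^*$ of $\theta$.*

*(a) We have*
$$
\mathcal K\subset\mathcal K^*=\Big\{y\in[0,\infty)^T:\ \sum_{t\in A}y_t\le\theta(A)\text{ for all }A\in\mathcal F(T)\Big\}.
$$

*(b) We have $\ell\le\ell^*$. That is, for non-empty $M\in\mathcal F(T)$ and $u\in(0,\infty)^M$,*
$$
\mathbb P(X_t\le u_t,\ t\in M)\ge\exp\Big(-\sum_{\varnothing\ne L\subset M}\tau^M_L\max_{t\in L}\frac1{u_t}\Big),
$$
*with equality when $X=X^*$.*

**Proof.** As in [11], we decompose $x\ne0$ along its level sets. List its support as $t_1,\dots,t_p$ so that the values $x_k=x_{t_k}$ are non-increasing. Put $x_{p+1}=0$, $A_0=\varnothing$ and $A_k=\{t_1,\dots,t_k\}$. Then
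$$
x=\sum_{k=1}^p(x_k-x_{k+1})\mathbf 1_{A_k},\qquad m_x=\sum_{k=1}^p(x_k-x_{k+1})(e_\varnothing-e_{A_k}).
$$
To check the second identity at $Q$, let $j$ be the first index with $t_j\in Q$. Both sides equal $x_j$, or $0$ if there is no such index. Applying $\Lambda$ and using (7), we get
$$
\ell^*(x)=\sum_{k=1}^p(x_k-x_{k+1})\,\theta(A_k)=\sum_{k=1}^px_k\big(\theta(A_k)-\theta(A_{k-1})\big). \tag{9}
$$
This is the Choquet integral formula of [7].

(a) Write $\mathcal H$ for the set on the right of the assertion. Testing with $x=\mathbf 1_A$ shows that $\mathcal K\subset\mathcal H$ and $\mathcal K^*\subset\mathcal H$. Conversely, for $y\in\mathcal H$, formula (9) gives
$$
\langle x,y\rangle=\sum_{k=1}^p(x_k-x_{k+1})\langle\mathbf 1_{A_k},y\rangle\le\ell^*(x).
$$
Hence $y\in\mathcal K^*$.

(b) Let $v>0$. On the event that $x_kX_{t_k}>v$ for some $k$, consider the least such $k$. For $j<k$ we have $X_{t_j}\le v/x_j\le v/x_k$. Thus $X$ exceeds the level $v/x_k$ somewhere on $A_k$ but nowhere on $A_{k-1}$. By (2),
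$$
1-e^{-\ell(x)/v}\le\sum_{k=1}^p\big(e^{-x_k\theta(A_{k-1})/v}-e^{-x_k\theta(A_k)/v}\big).
$$
Multiply by $v$ and let $v\to\infty$. By (9), the limit is the inequality $\ell(x)\le\ell^*(x)$. $\square$
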